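\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{conj}{Conjecture}
{\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}
\newcommand{\Cbb}{{\mathbb{C}}}
\newcommand{\Fbb}{{\mathbb{F}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Qbb}{{\mathbb{Q}}}
\newcommand{\Rbb}{{\mathbb{R}}}
\newcommand{\cA}{{\mathscr A}}
\newcommand{\cB}{{\mathscr B}}
\newcommand{\cP}{{\mathscr P}}
\newcommand{\csm}{{c_{\text{SM}}}}
\newcommand{\coll}{{/\!\!/}}
\newcommand{\qede}{\hfill$\lrcorner$}
\DeclareMathOperator{\rk}{rk}

\title{Chern class inequalities for hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
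To an essential arrangement of hyperplanes in complex $\Pbb^n$ we attach $n$ rational
numbers, its slopes, defined by counting the hyperplanes through the various
intersections. We prove that the $k$-th Chern--Schwartz--MacPherson class of the
complement is, up to sign, at least $e^{1-k}$ times the $k$-th elementary symmetric
function of the slopes. This is an inequality of Hirzebruch type for every Chern class,
in every dimension.

We deduce that the characteristic polynomial of every complex arrangement factors
approximately: the slopes determine the $k$-th Betti number of the complement within a
factor $e^{k-1}$. The base of the exponential is optimal in the upper bound, and within
a factor $2$ of optimal in the lower bound.

We also estimate the number of vertices of an arrangement. This gives the
higher-dimensional Beck theorem with a constant of the optimal order~$n^{-O(n)}$.
\end{abstract}

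\maketitle


\section{Introduction}\label{intro}

\subsection{}
The Betti numbers of the complement of a complex hyperplane arrangement and its
Chern--Schwartz--MacPherson (CSM) class carry the same information. So does the Segre
class of the Jacobian scheme, together with the degree (Aluffi, \cite{Alu}). This note
is concerned with the {\em size\/} of these invariants.

Log-concavity (\cite{Huh}, \cite{AHK}) bounds each Betti number from above in terms of
the preceding ones, and it holds for all matroids. Lower bounds of the right order of
magnitude must make use of the ground field. The inequalities of Hirzebruch \cite{Hir},
Langer \cite{Lan}, and de~Borbon--Panov \cite{dBP1} do so, but they are forms of the
Miyaoka--Yau inequality and only concern intersections of codimension~$2$. We prove an
inequality for all the Chern classes.

Let $\cA$ be an essential arrangement of $d$ distinct hyperplanes in $\Pbb^n_\Cbb$, with
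complement $M(\cA)$. For a nonempty subset $S\subseteq\cA$, let $\delta(S)$ be the
projective dimension of the linear system spanned by $S$, and let
$\nu(S)=|S|-\delta(S)-1$ be the number of independent linear relations among its
equations. The {\em slopes\/} of $\cA$ are the numbers
$\alpha_1\ge\dots\ge\alpha_n\ge0$ such that
\begin{equation}\label{slopedef}
\max_{\cP}\ \sum_{S\in\cP}\big(\nu(S)-\tau\,\delta(S)\big)
=\sum_{i=1}^n\max(\alpha_i-\tau,0)\qquad\text{for all $\tau\ge0$},
\end{equation}
where $\cP$ ranges over the partitions of $\cA$. Their sum is $d-n-1$, and $\alpha_1$ is
the largest of the ratios $\nu(S)/\delta(S)$. The others are found greedily, as in a
Harder--Narasimhan filtration (Lemma~\ref{greedy}). We call $\cA$ {\em isoclinic\/} if
its slopes are all equal, that is, if no ratio $\nu(S)/\delta(S)$ exceeds $(d-n-1)/n$.

We denote by $\sigma_k$ the $k$-th elementary symmetric function, and by $e$ the base of
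natural logarithms.

\begin{theorem}\label{CSMthm}
Write $\csm(M(\cA))=\sum_{k=0}^n(-1)^kh_k\,[\Pbb^{n-k}]$. Then
\[
h_k\ \ge\ e^{1-k}\,\sigma_k(\alpha_1,\dots,\alpha_n)\qquad\text{for $1\le k\le n$.}
\]
In particular, $(-1)^n\chi(M(\cA))\ge e^{1-n}\,\alpha_1\cdots\alpha_n$.
\end{theorem}

\subsection{}
The reduced characteristic polynomial of $\cA$ is
$\underline\chi(t)=\sum_k(-1)^kb_k\,t^{n-k}$, where $b_k=\rk H^k(M(\cA),\Qbb)$. If $\cA$
is free, this polynomial splits into linear factors by Terao's theorem (\cite{OT},
Chapter~4). Theorem~\ref{CSMthm} and a matching upper bound show that an approximate
factorization holds for every arrangement. Set $a_i=\alpha_i+1$.

\begin{theorem}\label{Bettithm}
For $1\le k\le n$,
\[
e^{1-k}\,\sigma_k(a_1,\dots,a_n)\ \le\ b_k\ \le\ e^{k-1}\,\sigma_k(a_1,\dots,a_n)\quad.
\]
\end{theorem}

A real arrangement cuts $\Pbb^n_\Rbb$ into $\sum_k b_k$ chambers, by Zaslavsky's formula.
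Summing over $k$ therefore gives:

\begin{corol}\label{chambers}
For $t\le0$, the ratio of $\underline\chi(t)$ to $(t-a_1)\cdots(t-a_n)$ lies between
$e^{1-n}$ and $e^{n-1}$. If $\cA$ is real, the same holds for the ratio of the number of
its chambers to $(a_1+1)\cdots(a_n+1)$.
\end{corol}

For graphic arrangements, estimates of comparable precision for the number of chambers
are known in terms of vertex degrees; see \cite{KS}. We are not aware of an earlier one
for arbitrary real arrangements.

\subsection{}
Generic arrangements show that the base $e$ in the upper bound cannot be decreased. The
monomial reflection arrangements show that the base $1/e$ in the lower bounds cannot be
raised above $2/e$. In positive characteristic the lower bounds fail with any constant.
These examples are given in \S\ref{examples}. We have not closed the gap between $1/e$
and $2/e$, and we expect the monomial arrangements to be extremal:

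\begin{conj}
$(-1)^n\chi(M(\cA))\ge\dfrac{2^n\,n!}{(n+1)^n}\,\alpha_1\cdots\alpha_n$.
\end{conj}

We verify this for line arrangements (Proposition~\ref{plane}).

\subsection{}
A {\em vertex\/} of $\cA$ is a point of $\Pbb^n$ that is an intersection of hyperplanes
of $\cA$. Dually, the vertices are the hyperplanes spanned by a set of $d$ points. Beck
\cite{Beck} proved that a sufficiently nondegenerate set of $d$ real points spans at
least $c_nd^n$ hyperplanes. Do \cite{Do} and Lund \cite{Lund} identified the right
notion of degeneracy, and Lund found the order of magnitude of the number of spanned
flats in each fixed dimension, over $\Rbb$ and $\Cbb$. Their proofs rest on the
Szemer\'edi--Trotter theorem or a variant of it, and their statements leave the
dependence on $n$ unspecified. We determine its order.

\begin{theorem}\label{vertexthm}
Assume $\alpha_n\ge16n^3$. Then the number $v(\cA)$ of vertices satisfies
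\[
(8n^3)^{-n}\,\alpha_1\cdots\alpha_n\ \le\ v(\cA)\ \le\ e^n\,\alpha_1\cdots\alpha_n\quad.
\]
The constant on the left cannot be replaced by any number larger than $(2/(n+1))^n$.
\end{theorem}

Measuring a collection of flats by the sum of their dimensions, as in \eqref{slopedef},
is the idea of Do and Lund. For fixed $n$, their work already indicates that a product
such as $\alpha_1\cdots\alpha_n$ should govern these counts. What is new in
Theorems~\ref{CSMthm}, \ref{Bettithm}, and~\ref{vertexthm} is the control of the constants
for all $n$.

\subsection{}
The ground field enters only through the inequality of de~Borbon and Panov, which
provides a hyperplane with a large restriction. (Kroeker and Lund \cite{KL} have used the
same circle of ideas to study ordinary lines and the density of matroids.) This
inequality cannot simply be iterated, because the restriction need not inherit its
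hypothesis. Our main tool is the following alternative (Proposition~\ref{alternative}):
an isoclinic arrangement either has a large restriction that is again isoclinic, or
breaks into two isoclinic arrangements of lower dimension with little loss in the slopes.

We close with an application to Aluffi's question on the effectivity of the CSM class of
an arrangement (\S\ref{positivity}).


\section{Slopes}\label{slopesec}

\subsection{}
A {\em flat\/} of $\cA$ is a nonempty subset containing every hyperplane of $\cA$ in its
linear span. Any nonempty $S\subseteq\cA$ may be viewed as an essential arrangement in
$\Pbb^{\delta(S)}$. We write $\nu=\nu(\cA)=d-n-1$. For $H\in\cA$, we denote by $\cA^H$ the
arrangement of distinct hyperplanes cut on $H$ by the other members of~$\cA$.

For $\tau\ge0$, put
\[
f_\tau(S)=\nu(S)-\tau\,\delta(S)=|S|-1-(1+\tau)\,\delta(S)\quad.
\]
This vanishes on singletons. By submodularity of rank,
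\begin{equation}\label{super}
f_\tau(S\cup S')+f_\tau(S\cap S')\ge f_\tau(S)+f_\tau(S')
\qquad\text{if $S\cap S'\ne\emptyset$.}
\end{equation}
Let $g_\cA(\tau)$ be the left-hand side of \eqref{slopedef}, and call a partition
{\em $\tau$-optimal\/} if it attains this maximum. The blocks of a $\tau$-optimal
partition are flats. Indeed, if a member $H$ of a block $S'$ were in the span of another
block $S$, then \eqref{super} applied to $S\cup\{H\}$ and $S'$ would give
$f_\tau(S\cup S')\ge f_\tau(S)+f_\tau(S')+1$.

The function $g_\cA$ is convex and piecewise linear with integer derivatives, and it
vanishes for large $\tau$. Also $g_\cA(0)=\nu$ and $g_\cA(\tau)\ge\nu-n\tau$. Hence
\eqref{slopedef} holds for a unique list $\alpha_1\ge\dots\ge\alpha_n\ge0$, and
$\sum\alpha_i=\nu$. Since $g_\cA(\tau)=0$ precisely when $f_\tau\le0$ on all subsets,
\[
\alpha_1=\max_{\delta(S)\ge1}\ \nu(S)/\delta(S)\quad,
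\]
and the maximum is attained at a flat.

\subsection{}
Let $Y$ be a flat, with $\delta(Y)=j$. Choose a general hyperplane $W$ in the vector
space spanned by the equations of $Y$, and reduce all equations of $\cA$ modulo $W$. The
members of $Y$ become a single hyperplane $y$, and the others remain distinct from $y$
and from each other. We obtain an essential arrangement $\cA\coll Y$ in $\Pbb^{n-j}$,
whose matroid is the complete principal truncation along~$Y$. For
$S\subseteq\cA\smallsetminus Y$, the function $\delta'$ of $\cA\coll Y$ is given by
\[
\delta'(S\cup\{y\})=\delta(S\cup Y)-j\quad,\quad
\delta'(S)=\min\big(\delta(S),\,\delta'(S\cup\{y\})\big)\quad.
\]
We will use the following consequences.
\begin{itemize}
\item[(C1)] If $Z\supseteq Y$, then passing to the image of $Z$ in $\cA\coll Y$ lowers
$\delta(Z)$ by $j$ and $\nu(Z)$ by $\nu(Y)$.
\item[(C2)] If $S$ is disjoint from $Y$, then $\delta'(S)\le\delta(S)$, with equality if
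$S$ is a flat of~$\cA\coll Y$.
\end{itemize}

The next lemma belongs to Narayanan's theory of the principal lattice of partitions
\cite{Nar}; we include a proof.

\begin{lemma}\label{greedy}
Let $Y$ be a flat with $\delta(Y)=j\ge1$ and $\nu(Y)=j\alpha_1$. Then $Y$ is isoclinic,
$\alpha_1=\dots=\alpha_j$, and the slopes of $\cA\coll Y$ are
$\alpha_{j+1},\dots,\alpha_n$. For $\tau\le\alpha_1$, the preimage in $\cA$ of a
$\tau$-optimal partition of $\cA\coll Y$ is $\tau$-optimal.
\end{lemma}

\begin{proof}
The flat $Y$ is isoclinic because it maximizes $\nu/\delta$. Let $\tau\le\alpha_1$, so
that $g_Y(\tau)=j(\alpha_1-\tau)=f_\tau(Y)$. Let $S_1,\dots,S_m$ be the blocks meeting $Y$
in a $\tau$-optimal partition of $\cA$. Adjoining them to $Y$ one at a time and using
\eqref{super},
\[
f_\tau(S_1\cup\dots\cup S_m)\ge\sum_if_\tau(S_i)+f_\tau(Y)-\sum_if_\tau(S_i\cap Y)
\ge\sum_if_\tau(S_i)\quad.
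\]
So some $\tau$-optimal partition has a block containing $Y$. By (C1) and (C2), its image
shows that $g_{\cA\coll Y}(\tau)\ge g_\cA(\tau)-f_\tau(Y)$.

Conversely, the blocks of a $\tau$-optimal partition of $\cA\coll Y$ are flats, so by
(C1) and (C2) its preimage has value $g_{\cA\coll Y}(\tau)+f_\tau(Y)$. This preimage is
therefore optimal, and $g_\cA(\tau)=g_{\cA\coll Y}(\tau)+j(\alpha_1-\tau)$ for
$\tau\le\alpha_1$. Both $g_\cA$ and $g_{\cA\coll Y}$ vanish at $\alpha_1$, hence also
beyond it. The statement follows.
\end{proof}

\begin{example}
Let $\cA$ consist of $x_0=0$ and, for each $i=1,\dots,n$, of $m_i+1$ hyperplanes
$x_i=c\,x_0$. The slopes are the numbers $m_i$. The complement is a product of punctured
lines, and $h_k=\sigma_k(m_1,\dots,m_n)$.
\qede\end{example}

\subsection{}
The following is a consequence of the inequality of de~Borbon and Panov \cite{dBP1}. We
recall their elementary proof (\cite{dBP2}, Corollary~4.1; see also~\cite{KL}).

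\begin{lemma}[de Borbon--Panov]\label{dBP}
Let $\cA$ be isoclinic, with $n\ge2$ and $\nu>0$. Then
$\nu(\cA^H)\ge\frac{n-1}{n+1}\,\nu$ for some $H\in\cA$.
\end{lemma}

\begin{proof}
A flat $Y$ with $\delta(Y)=j<n$ satisfies
\[
|Y|\le j+1+\frac{j\nu}n<(j+1)\,\frac d{n+1}\quad.
\]
This says that $\cA$ is a stable configuration of points of the dual space (\cite{Dol},
Theorem~11.2). By the Kempf--Ness theorem \cite{KN}, there is then a Hermitian metric on
the space of linear forms for which the orthogonal projections $P_H$ onto the equations
of the hyperplanes add up to $\frac d{n+1}$ times the identity. Thus
$\sum_{H,H'}\operatorname{tr}(P_HP_{H'})=d^2/(n+1)$.

If $L$ is a flat with $\delta(L)=1$, then $\sum_{H\in L}P_H$ has rank $2$ and trace
$|L|$, so the trace of its square is at least $|L|^2/2$. Two distinct hyperplanes lie in
exactly one such $L$. Removing the terms with $H=H'$, we get
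\[
\frac12\sum_L|L|\,(|L|-2)\le\frac{d^2}{n+1}-d=\frac{d\,\nu}{n+1}\quad.
\]
On the other hand, $\nu-\nu(\cA^H)=\sum_{L\ni H}(|L|-2)$. The average of this number
over $H$ is therefore at most $2\nu/(n+1)$.
\end{proof}

Set $\theta(1)=\frac12$, and $\theta(j)=j-1$ for $j\ge2$.

\begin{prop}\label{alternative}
Let $\cA$ be isoclinic, with $n\ge2$ and $\nu>0$, and let $u=\nu/(n+1)$. Then at least
one of the following holds.
\begin{itemize}
\item[(a)] For some $H\in\cA$, the restriction $\cA^H$ is isoclinic of slope at
least~$u$.
\item[(b)] There is a flat $Y$, with $1\le j=\delta(Y)\le n-1$ and
$\nu(Y)\ge\theta(j)\,u$, such that $Y$ and $\cA\coll Y$ are both isoclinic. The slope of
$\cA\coll Y$ is at least $\nu/n$.
\end{itemize}
\end{prop}

\begin{proof}
Define $\varphi(0)=0$, $\varphi(i)=\theta(i)\,u$ for $0<i<n$, and $\varphi(n)=\nu$. The
increments of $\varphi/u$ are $\frac12,\frac52$ if $n=2$, and
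$\frac12,\frac12,1,\dots,1,3$ if $n\ge3$. So $\varphi$ is convex, and in particular
$\varphi(i)\le i\nu/n$. For $0\le\lambda\le1$ consider the convex function
\[
\psi(i)=\lambda\,\varphi(i)+(1-\lambda)\,i\nu/n\quad.
\]
Choose the largest $\lambda\le1$ such that $\nu(Z)\le\psi(\delta(Z))$ for all nonempty
$Z\subseteq\cA$. This is possible: the condition holds for $\lambda=0$, since $\cA$ is
isoclinic.

Suppose $\lambda=1$. Take $H$ as in Lemma~\ref{dBP}, so that $\nu(\cA^H)\ge(n-1)u$. A flat
$Z'$ of $\cA^H$ with $1\le i=\delta(Z')\le n-2$ is cut by a flat $Z\ni H$ of $\cA$ with
$\delta(Z)=i+1$, and $|Z'|\le|Z|-1$. Hence $\nu(Z')\le\nu(Z)\le\varphi(i+1)=iu$. This
proves~(a).

Suppose $\lambda<1$. Then $\nu(Y)=\psi(j)\ge\varphi(j)$ for some $Y$ with
$1\le j=\delta(Y)\le n-1$, and $Y$ is necessarily a flat. By convexity
$\psi(i)\le\frac ij\,\psi(j)$ for $i\le j$, so $Y$ is isoclinic.

The average slope of $\cA\coll Y$ is $s=(\psi(n)-\psi(j))/(n-j)\ge\nu/n$. By (C2), its
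flats not containing $y$ have ratio $\nu/\delta$ at most $\nu/n$. A flat properly
containing $y$ is the image of some $Z\supseteq Y$ with $\delta(Z)=i>j$. By (C1) and
convexity, its ratio is at most $(\psi(i)-\psi(j))/(i-j)\le s$. So $\cA\coll Y$ is
isoclinic, and (b) holds.
\end{proof}


\section{Chern--Schwartz--MacPherson classes}\label{CSMsec}

\subsection{}
For a finite list $E$ of nonzero vectors, of rank $r$ and with Tutte polynomial $T_E$, let
\[
h_E(t)=\sum_kh_k(E)\,t^k=t^r\,T_E(1/t,0)\quad.
\]
This is the $h$-polynomial of the broken circuit complex (\cite{Bjo}). It has nonnegative
coefficients, and it equals $1$ if $r=1$. It is unchanged by the removal of a coloop, or
of a vector proportional to another one. For any other vector $v$,
\begin{equation}\label{delres}
h_E(t)=h_{E\smallsetminus v}(t)+t\,h_{E/v}(t)\quad.
\end{equation}
Inequalities between polynomials will be understood coefficientwise. Thus
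$h_E\ge h_{E\smallsetminus v}$ in all cases.

If $E$ is the list of equations of $\cA$, the Orlik--Solomon theorem reads
\begin{equation}\label{bh}
\sum_kb_k\,t^k=\sum_kh_k(\cA)\,t^k(1+t)^{n-k}\quad.
\end{equation}
By \cite{Alu}, Corollary~3.2, it follows that the $h_k(\cA)$ are the numbers $h_k$ of
Theorem~\ref{CSMthm}. Note that $h_0=1$ and $h_1=\nu$.

\begin{lemma}\label{product}
For every flat $Y$ of $\cA$, we have $h_\cA\ge h_Y\cdot h_{\cA\coll Y}$.
\end{lemma}

For modular flats equality holds, by the Stanley--Brylawski factorization \cite{Bry}.
Related inequalities for the M\"obius function may be found in \cite{Bjo}.

\begin{proof}
We show that $h_E\ge h_Y\,h_{E/W}$ for any list $E$, any nonempty sublist $Y$, and any
hyperplane $W$ of the span of $Y$ containing no member of $E$. Here $E/W$ is the list of
images modulo $W$. If $E=Y$, then $h_{E/W}=1$. Otherwise choose $v\in E\smallsetminus Y$,
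and argue by induction on $|E\smallsetminus Y|$.

If the image of $v$ in $E/W$ is a coloop or is proportional to another member, then
removing $v$ does not change $h_{E/W}$ and does not increase $h_E$, so we are done. If
not, then $v$ is not a coloop of $E$, it is not in the span of $Y$, and no other member
of $E$ lies in $W+\Cbb v$. Hence $Y$ and $W$ map isomorphically to the quotient by~$v$,
and the induction hypothesis applies both to $E\smallsetminus v$ and to $E/v$. The
inequality follows by applying \eqref{delres} to $E$ and to $E/W$.
\end{proof}

\subsection{}
The induction requires slightly better constants in low dimension. Let
\[
\gamma_1=\gamma_2=\tfrac12\quad,\quad\gamma_3=\tfrac38\quad,\quad
\gamma_n=e^{-1}\ \text{ for $n\ge4$}\quad.
\]
This sequence is nonincreasing, and
\begin{equation}\label{gamma}
\gamma_n\,(1+1/n)^{n-1}\le1\qquad\text{for all $n$.}
\end{equation}

\begin{lemma}\label{numeric}
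Let $j,l\ge1$ and $n=j+l$. Then
\[
\gamma_j^{j-1}\gamma_l^{l-1}\,\Psi\ \ge\ \gamma_n^{n-1}\Big(1+\frac1n\Big)^n\quad,
\quad\text{where}\quad
\Psi=\Big(\frac{\theta(j)}j\Big)^j\Big(\frac{n+1-\theta(j)}l\Big)^l\quad.
\]
\end{lemma}

\begin{proof}
Since $\gamma_j,\gamma_l\ge\gamma_n$, it is enough to have
$\Psi\ge R_n:=\gamma_n(1+1/n)^n$. Here $R_2=\frac98$, and $R_n\le1$ for $n\ge3$. If $j=1$,
then $\Psi=\frac12(1+\frac3{2l})^l\ge\frac54$. If $j\ge2$, then $n\ge3$ and
$\Psi=(1-\frac1j)^j(1+\frac2l)^l$. This increases with $j$ and with $l$, and is at least
$1$ if $l\ge2$ or $j\ge6$.

Four cases remain, all with $l=1$. For $j=5$ we have $\Psi>0.98$ and $R_6<0.93$. For
$j=4$ we have $\Psi>0.94$ and $R_5<0.92$. For $j=3$ and $j=2$ we check the stated
inequality directly: it reads $\frac18\ge e^{-3}(\frac54)^4=0.1215\ldots$ and
$\frac38\ge\frac13$, respectively.
\end{proof}

We will also use a theorem of Liggett \cite{Lig}: if $p_0,\dots,p_j$ and $q_0,\dots,q_l$
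are log-concave sequences of positive numbers, then so is the sequence
$G_0,\dots,G_{j+l}$ defined by
\begin{equation}\label{liggett}
\Big(\sum_i\binom jip_i\,t^i\Big)\Big(\sum_i\binom liq_i\,t^i\Big)
=\sum_k\binom{j+l}kG_k\,t^k\quad.
\end{equation}

\subsection{}
We can now prove the main inequality.

\begin{proof}[Proof of Theorem~\ref{CSMthm}]
We show by induction on $d$, in all dimensions at once, that
\begin{equation}\label{goal}
h_k(\cA)\ge\gamma_n^{k-1}\,\sigma_k(\alpha_1,\dots,\alpha_n)\qquad(1\le k\le n)\quad.
\end{equation}
For $k=1$ both sides equal $\nu$, and for $\nu=0$ the right-hand side vanishes. So we
may assume $n\ge k\ge2$ and $\nu>0$.

If $\cA$ is not isoclinic, a flat $Y$ as in Lemma~\ref{greedy} is proper. The slopes of
$Y$ and of $\cA\coll Y$ together are those of $\cA$, and both arrangements have fewer
hyperplanes than $\cA$. Since $1\ge\gamma_i\ge\gamma_n$ for $i\le n$, \eqref{goal} follows
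from Lemma~\ref{product} and induction.

Now let $\cA$ be isoclinic, of slope $\alpha=\nu/n=(1+\frac1n)\,u$. We apply
Proposition~\ref{alternative}.

\smallskip
{\em Case} (a). The arrangement $\cA'=\cA\smallsetminus\{H\}$ is essential, since
otherwise it would be a flat with ratio $\nu/(n-1)>\alpha$. Its slopes
$\alpha'_1,\dots,\alpha'_n$ lie in $[0,\alpha]$ and add up to $n\alpha-1$. On
$[0,\alpha]^n$, each partial derivative of $\sigma_k$ is at most
$\binom{n-1}{k-1}\alpha^{k-1}$. Hence, by induction,
\[
h_k(\cA')\ge\gamma_n^{k-1}\,\sigma_k(\alpha'_1,\dots,\alpha'_n)
\ge\gamma_n^{k-1}\left(\binom nk\alpha^k-\binom{n-1}{k-1}\alpha^{k-1}\right)\quad.
\]
By induction again and \eqref{gamma},
\[
h_{k-1}(\cA^H)\ge\gamma_n^{k-2}\binom{n-1}{k-1}u^{k-1}
\ge\gamma_n^{k-1}\binom{n-1}{k-1}\alpha^{k-1}\quad.
\]
In view of \eqref{delres}, adding these two inequalities gives \eqref{goal}.

\smallskip
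{\em Case} (b). Put $l=n-j$ and $\nu(Y)=xu$, so that $\theta(j)\le x\le j(n+1)/n$. The
slopes of $Y$ and $\cA\coll Y$ are $\beta=xu/j$ and $\beta'=(n+1-x)u/l$. Let
\[
p_0=q_0=1\quad,\quad p_i=\gamma_j^{i-1}\beta^i\quad,\quad
q_i=\gamma_l^{i-1}(\beta')^i\qquad(i\ge1)\quad.
\]
These sequences are positive and log-concave. With $G_k$ as in \eqref{liggett},
Lemma~\ref{product} and induction give $h_k(\cA)\ge\binom nkG_k$. We have
$G_1=(j\beta+l\beta')/n=\alpha$. The function $x^j(n+1-x)^l$ is increasing for
$0\le x\le j(n+1)/n$, so Lemma~\ref{numeric} yields
\[
G_n=\gamma_j^{j-1}\gamma_l^{l-1}\beta^j(\beta')^l
\ge\gamma_j^{j-1}\gamma_l^{l-1}\,\Psi\,u^n\ge\gamma_n^{n-1}\alpha^n\quad.
\]
Thus the log-concave sequence $G_k$ is at least the geometric sequence
$\gamma_n^{k-1}\alpha^k$ at $k=1$ and at $k=n$, and hence at every $k$ in between. This
is \eqref{goal}.
\end{proof}


\section{Betti numbers}\label{Bettisec}

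\subsection{}
The lower bound in Theorem~\ref{Bettithm} is a formal consequence of
Theorem~\ref{CSMthm}. The upper bound is a count of no-broken-circuit sets, and it holds
for all simple matroids.

\begin{proof}[Proof of Theorem~\ref{Bettithm}]
By \eqref{bh} and Theorem~\ref{CSMthm},
\[
b_k=\sum_{i=0}^k\binom{n-i}{k-i}h_i
\ge e^{1-k}\sum_{i=0}^k\binom{n-i}{k-i}\sigma_i(\alpha_1,\dots,\alpha_n)
=e^{1-k}\sigma_k(a_1,\dots,a_n)\quad.
\]

For the upper bound, apply Lemma~\ref{greedy} repeatedly until a single element remains.
We obtain integers $0=n_0<\dots<n_m=n$ and surjections
$\cA=\cA_0\to\cA_1\to\dots\to\cA_m$, where $\cA_s$ has slopes $\alpha_i$, $i>n_s$. The
number $a_i$ is constant for $n_{s-1}<i\le n_s$, and
$|\cA|-|\cA_s|=\sum_{i\le n_s}a_i$.

Let $\cP_s$ be the partition of $\cA$ into fibers over $\cA_s$. For $s\ge1$ and
$\tau=\alpha_{n_s}$, the partition of $\cA_s$ into singletons is $\tau$-optimal, so
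$\cP_s$ is $\tau$-optimal by Lemma~\ref{greedy}. That is,
\[
\sum_{i\le n_s}a_i-(1+\tau)\sum_{S\in\cP_s}\delta(S)=\sum_{i\le n_s}(\alpha_i-\tau)\quad,
\]
and hence $\sum_{S\in\cP_s}\delta(S)=n_s$.

Order $\cA$ linearly, and let $E_s$ be the set of hyperplanes that are not first in their
block of $\cP_s$. Then $\emptyset=E_0\subset\dots\subset E_m$ and
$|E_s|=\sum_{i\le n_s}a_i$. The set $E_m$ consists of all hyperplanes but the first, so
$b_k$ is the number of $k$-subsets $B\subseteq E_m$ containing no broken circuit
(\cite{Bjo}, \S7.4). For such a $B$ and any $S\subseteq\cA$, the set
$(B\cap S)\cup\{\min S\}$ is independent. Applying this to the blocks of $\cP_s$ gives
\[
|B\cap E_s|\le n_s\quad.
\]
For $H\in E_s\smallsetminus E_{s-1}$, put $a(H)=a_{n_s}$. The last inequality shows that
the $i$-th largest of the numbers $a(H)$, $H\in B$, is at most $a_i$.

Choose $c>0$ such that $\sum_i\min(1,a_i/c)=k$. Let
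\[
z_H=\frac1{\max(a(H),c)}\quad,\quad Q=\prod_{i=1}^k\max(a_i,c)\quad.
\]
Then $\sum_{H\in E_m}z_H=k$, and $\prod_{H\in B}z_H\ge1/Q$ for each $B$. Therefore
\[
b_k\le Q\cdot\frac{k^k}{k!}\le e^{k-1}Q\quad.
\]

It remains to see that $Q\le\sigma_k(a_1,\dots,a_n)$. Let $r\le k$ be the number of
indices with $a_i\ge c$. The numbers $a_i/c$, $i>r$, lie in $[0,1]$ and add up to $k-r$.
Moving two of them apart while keeping their sum fixed does not increase $\sigma_{k-r}$,
and such moves lead to a list of $k-r$ ones and some zeros. Hence
$\sigma_{k-r}(a_{r+1},\dots,a_n)\ge c^{k-r}$, and
$\sigma_k(a_1,\dots,a_n)\ge a_1\cdots a_r\,c^{k-r}=Q$.
\end{proof}

\begin{remark}
Evaluating $g_\cA(\tau)$ amounts to computing a Dilworth truncation, which can be done in
polynomial time (\cite{Sch}, Chapter~48). The slopes are fractions with numerator at most
$d$ and denominator at most $n$, so polynomially many evaluations determine them. The
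estimates of Theorem~\ref{Bettithm} and Corollary~\ref{chambers} can thus be computed
deterministically in polynomial time from the rank function.
\qede\end{remark}

\subsection{}\label{examples}
The following examples show how much room there is in the constants.

\begin{example}
A generic arrangement is isoclinic, with $a_i=(d-1)/n$ and $b_n=\binom{d-1}n$. As
$d\to\infty$, the ratio $b_n/(a_1\cdots a_n)$ tends to $n^n/n!$, whose $n$-th root tends
to~$e$.
\qede\end{example}

\begin{example}\label{monomial}
Let $\cA$ be the monomial arrangement
\[
x_0\cdots x_n\prod_{i<j}(x_i^N-x_j^N)=0\quad.
\]
Its flats are direct sums of braid arrangements and at most one monomial arrangement, so
$\nu(Y)\le\binom{j+1}2N$ if $\delta(Y)=j$. Hence $\cA$ is isoclinic, of slope
$\alpha=(n+1)N/2$. It is free with exponents $1,N+1,\dots,nN+1$ (\cite{OT}, Chapter~6), so
\[
h_n=n!\,N^n=\frac{2^n\,n!}{(n+1)^n}\,\alpha^n\quad.
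\]
This is equality in the conjecture stated in the introduction. The same constant is the
limit of $b_n/(a_1\cdots a_n)$ as $N\to\infty$, and its $n$-th root tends to $2/e$.
\qede\end{example}

\begin{example}
The arrangement of all $\Fbb_q$-rational hyperplanes in $\Pbb^n$, $n\ge2$, is isoclinic.
As $q\to\infty$, the coefficient $b_2$ of its characteristic polynomial has order
$q^{2n-1}$, while $\sigma_2(a_1,\dots,a_n)$ has order $q^{2n}$. So the lower bounds have
no analogue in positive characteristic.
\qede\end{example}

\begin{prop}\label{plane}
For $n=2$, we have $\chi(M(\cA))\ge\frac89\,\alpha_1\alpha_2$.
\end{prop}

\begin{proof}
We use induction on $d$, and may assume $\nu>0$. If $\cA$ is not isoclinic, then
$h_2\ge\alpha_1\alpha_2$ by Lemmas~\ref{greedy} and~\ref{product}. Otherwise let
$\alpha=\nu/2$, and use Lemma~\ref{dBP} to choose $H$ with $x=\nu(\cA^H)\ge\nu/3$. Abe
proved that $b_2\ge(|\cA^H|-1)(d-|\cA^H|)$ for every line $H$ of a line arrangement
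(\cite{Abe}); equivalently, $h_2\ge x(\nu-x)$. If $x\le2\nu/3$, this gives
$h_2\ge2\nu^2/9=\frac89\alpha^2$. If $x>2\nu/3$, we delete $H$ as in Case~(a) above, and get
$h_2\ge\frac89(\alpha^2-\alpha)+x>\frac89\alpha^2$.
\end{proof}


\section{Vertices}\label{vertexsec}

\subsection{}
We will find many vertices by restricting repeatedly, with many choices at each step. Let
$\rho_1,\dots,\rho_n$ be positive real numbers. We say that an essential arrangement $\cA$
in $\Pbb^n$ {\em has branching\/} $(\rho_1,\dots,\rho_n)$ if $\cA^H$ has branching
$(\rho_1,\dots,\rho_{n-1})$ for at least $\rho_n$ hyperplanes $H\in\cA$. For $n=0$ the
condition is empty. If an essential subarrangement of $\cA$ has a given branching, then so
does $\cA$.

\begin{lemma}\label{concat}
Let $Y$ be a flat with $\delta(Y)=j$. If $Y$ has branching $(\rho_1,\dots,\rho_j)$ and
$\cA\coll Y$ has branching $(\rho_{j+1}+1,\dots,\rho_n+1)$, then $\cA$ has branching
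$(\rho_1,\dots,\rho_n)$.
\end{lemma}

\begin{proof}
As in Lemma~\ref{product}, we allow $Y$ to be any nonempty subset, and we replace
$\cA\coll Y$ by the arrangement $\cA/W$ of distinct images modulo $W$. Here $W$ is any
hyperplane of the span of $Y$ containing no equation of $\cA$. We use induction on $n-j$.
If $n=j$, then $Y$ is an essential subarrangement, and we are done.

Otherwise there are at least $\rho_n$ hyperplanes $\overline H\ne y$ of $\cA/W$ such that
$(\cA/W)^{\overline H}$ has branching $(\rho_{j+1}+1,\dots,\rho_{n-1}+1)$. Lift each of
them to some $H\in\cA$. The span of $Y$ restricts isomorphically to $H$. Discard from
$\cA^H$ the hyperplanes whose equations lie in the image of $W$. What remains is
essential, it contains a copy of $Y$, and its reduction modulo $W$ is
$(\cA/W)^{\overline H}$. By induction it has branching $(\rho_1,\dots,\rho_{n-1})$, and
hence so does $\cA^H$.
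\end{proof}

Let $K_n=(2n-1)^2$. We note that
\begin{equation}\label{Kineq}
\frac{\theta(j)}j\cdot\frac n{n+1}\,(K_n-1)\ge K_j\qquad\text{for $1\le j<n$.}
\end{equation}
Indeed, the left-hand side increases with $n$, and for $n=j+1$ it equals
$4\,\theta(j)\,(j+\frac1{j+2})$, which is at least $4j(j-1)+1$.

\begin{prop}\label{branching}
If $\alpha_i\ge K_n(\rho_i+n)$ for all $i$, then $\cA$ has branching
$(\rho_1,\dots,\rho_n)$.
\end{prop}

\begin{proof}
We use induction on $n$. The case $n=1$ is clear, since $d=\alpha_1+2$. Let $n\ge2$.
Induction and Lemma~\ref{concat} give the following criterion.
\begin{itemize}
\item[($*$)] An essential arrangement $\cB$ in $\Pbb^n$ has branching
$(\rho_1,\dots,\rho_n)$ if it has a flat $Y$, with $1\le j=\delta(Y)<n$, such that the
slopes of $Y$ are at least $K_j(\rho_i+n)$, $i\le j$, and those of $\cB\coll Y$ are at
least $K_{n-1}(\rho_i+n)$, $i>j$.
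\end{itemize}
By Lemma~\ref{greedy}, this applies to every non-isoclinic $\cB$ whose slopes are at least
$K_{n-1}(\rho_i+n)$. So we may assume that $\cA$ is isoclinic of slope $\alpha$, and then
that all the $\rho_i$ equal their maximum $\rho$.

Call $H\in\cA$ {\em good\/} if $\cA^H$ has branching $(\rho,\dots,\rho)$. Suppose there
are fewer than $\rho$ good hyperplanes, and let $\cB$ be obtained by removing them. A
proper flat of $\cA$ misses more than $\alpha$ hyperplanes, so $\cB$ is essential. Its
slopes are at most $\alpha$ and their sum exceeds $n\alpha-\rho$. Hence each of them is at
least
\[
\alpha-\rho\ge(K_n-1)(\rho+n)\quad.
\]
If $\cB$ is not isoclinic, it has branching $(\rho,\dots,\rho)$ by ($*$). If it is
isoclinic, apply Proposition~\ref{alternative} to $\cB$; here
$u\ge\frac n{n+1}(K_n-1)(\rho+n)$. In case~(b), $\cB$ has branching $(\rho,\dots,\rho)$ by
\eqref{Kineq} and ($*$). In case~(a), \eqref{Kineq} gives $u\ge K_{n-1}(\rho+n)$, so
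$\cB^H$ has branching $(\rho,\dots,\rho)$ by induction.

In every case $\cB^H$ has branching $(\rho,\dots,\rho)$ for some $H\in\cB$. This
hyperplane is good, a contradiction.
\end{proof}

\subsection{}
It remains to make sure that different choices lead to different vertices.

\begin{proof}[Proof of Theorem~\ref{vertexthm}]
Let $m_i=\lfloor\alpha_i/(4n^3)\rfloor-1$. Then $m_1\ge\dots\ge m_n$ and
$m_i\ge\alpha_i/(8n^3)$. By Proposition~\ref{branching}, $\cA$ has branching
$(nm_1,\dots,nm_n)$.

We claim the following, for $1\le i\le n$. Let $\cB$ be an arrangement in $\Pbb^i$ with
branching $(nm_1,\dots,nm_i)$, and let $F\subseteq\cB$ have at most $m_{i+1}+\dots+m_n$
elements. Then at least $m_1\cdots m_i$ vertices of $\cB$ lie on no member of $F$.

Since $|F|\le(n-1)m_i$, there are distinct $H_1,\dots,H_{m_i}\in\cB\smallsetminus F$ whose
restrictions have branching $(nm_1,\dots,nm_{i-1})$. If $i=1$, these are the required
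vertices. If $i>1$, apply the claim inductively to $\cB^{H_s}$ and to the traces of
$F\cup\{H_1,\dots,H_{s-1}\}$ on $H_s$. The sets of vertices obtained for different $s$ are
disjoint, and the claim follows. Taking $i=n$ and $F=\emptyset$ proves the lower bound.

Each vertex contributes at least $1$ to the coefficient $b_n+b_{n-1}$ of $t^n$ in the
Poincar\'e polynomial of the central arrangement. By Theorem~\ref{Bettithm},
\[
v(\cA)\le\sum_kb_k\le e^{n-1}\prod_i(\alpha_i+2)\le e^n\prod_i\alpha_i\quad.
\]

Finally, the vertices of the arrangement of Example~\ref{monomial} are the points whose
coordinates are zero or $N$-th roots of unity. There are $((N+1)^{n+1}-1)/N$ of them, so
$v(\cA)/\alpha^n$ tends to $(2/(n+1))^n$ as $N\to\infty$.
\end{proof}


\section{Positivity}\label{positivity}

\subsection{}
Let $A\subseteq\Pbb^n$ be the union of the hyperplanes of $\cA$. Aluffi asks when
$\csm(A)$ is effective, and shows that for generic arrangements in dimension $n\ge2$ this
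forces $d\le n+4$ (\cite{Alu}, \S6). Theorem~\ref{CSMthm} gives a bound on the degree
with no genericity assumption.

\begin{prop}
Let $\cA$ be an essential arrangement in $\Pbb^n$, $n\ge2$, and assume that $\csm(A)$ is
effective. Then either $\cA$ consists of hyperplanes of one pencil and $n-1$ further
hyperplanes, or $d\le(n+1)(en+1)$. If $\cA$ is isoclinic, then $d\le4n$.
\end{prop}

\begin{proof}
The coefficient of $[\Pbb^{n-2}]$ in $\csm(A)=c(T\Pbb^n)\cap[\Pbb^n]-\csm(M(\cA))$ is
$\binom{n+1}2-h_2$. Hence, by Theorem~\ref{CSMthm},
\[
\nu\,(\nu-\alpha_1)\le2\,\sigma_2(\alpha_1,\dots,\alpha_n)\le e\,n(n+1)\quad.
\]
If $\alpha_1=\nu$, then some flat with $\delta=1$ carries all the linear relations, and
this is the first alternative. Otherwise $\alpha_1$ is either an integer less than $\nu$,
or at most $\nu/2$. Then $\nu=1$ or $\nu-\alpha_1\ge1$, so $\nu\le e\,n(n+1)$.

If $\cA$ is isoclinic of slope $\alpha$, the same inequality gives
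$\alpha^2\le e\,\frac{n+1}{n-1}<9$. Therefore $d=n+1+n\alpha<4n+1$.
\end{proof}

For the arrangements in the first alternative, $h_\cA(t)=1+\nu t$, so $\csm(A)$ is
effective in every degree.


\end{document}
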